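\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Sharp Stability of Saturated Quantum Uncertainty Relations:}\\[5pt]
{\Large\bf The Heisenberg Observables for Any Number of Degrees of Freedom}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The states that saturate the Schr\"odinger-Robertson uncertainty relation for the Heisenberg
algebra are the squeezed states. This classification is strengthened into an optimal inequality, valid for
any number of degrees of freedom. If a pure state has uncertainty deficit $\delta$, and $F$ is its largest
squared overlap with a squeezed state, then $\delta\ge\frac{4e}{4e-3\sqrt3}(1-F)$. Equality holds only for
squeezed states and for squeezed states carrying one additional quantum. For $\delta\le1/2$ the exact law is
$\delta\ge3(1-F)$, and its extremal states are all identified. Finally, an upper bound on the Robertson
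determinant forces an overlap independent of the number of degrees of freedom if and only if that bound is less
than $e^{12}$ times the minimal value.
\end{abstract}

\section{Introduction}
\label{Intro}

Shortly after Heisenberg stated his uncertainty principle, Schr\"odinger\cite{Schro} and
Robertson\cite{Robert} gave it a form which is invariant under linear canonical transformations. For one
degree of freedom, with $\bar Q=Q-\langle Q\rangle$ and $\bar P=P-\langle P\rangle$, their uncertainty
relation (SR-UR) is
\begin{equation}
(\Delta Q)^2(\Delta P)^2-\frac14\langle\{\bar Q,\bar P\}\rangle^2\equiv\frac{\hbar^2}{4}R^2,\qquad R\ge1 .
\label{SR}
\end{equation}
Govaerts\cite{Gov} has proposed the manifold ${\cal M}$ of saturating states as the carrier of the
classical-like regime of a quantum system, and as the starting point for a geometric description of it.
For (\ref{SR}) he gives a detailed construction of ${\cal M}$ as the family of general squeezed
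states, together with their overlaps and overcompleteness relations (see also Ref.\cite{Trif}).

Exact saturation is an idealisation. One therefore needs to know how far from ${\cal M}$ a state may lie when
its uncertainty exceeds the minimum by a given amount. For a normalised state let
\begin{equation}
F(\psi)=\max_{g\in{\cal M}}|\langle g|\psi\rangle|^2 ,
\label{defF}
\end{equation}
so that $\arccos\sqrt F$ is the Fubini-Study distance to ${\cal M}$. For one degree of freedom the deficit
is $\delta=(R-1)/2$. For $n$ degrees of freedom the dimensionless covariance matrix $\sigma$ has symplectic
eigenvalues $\frac12+\delta_j$, and
\begin{equation}
\delta=\sum_{j=1}^n\delta_j,\qquad R=2^n\sqrt{\det\sigma}=\prod_{j=1}^n(1+2\delta_j)\ge1+2\delta .
\label{defR}
\end{equation}

The best bound of this type known to us is $\delta\ge1-F$, which is the pure state case of an estimate of
Girardi {\sl et al.}\cite{Gir}. The deficit has since been studied as a measure of non-Gaussianity
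in Refs.\cite{Jafar,Li}. For the uncorrelated Heisenberg inequality, stability was established in
Refs.\cite{MV,Fathi}, and Cazacu, Flynn, Lam and Lu\cite{CFLL} found the optimal constant, which is $1$.
Their distance is to the centred real isotropic Gaussians, and their constant is the spectral gap of the harmonic
oscillator. Mandilara and Cerf\cite{MC} refined (\ref{SR}) through the overlap with the Gaussian state of the same
covariance, which is in general mixed and does not lie on ${\cal M}$. Recent tests of
Gaussianity\cite{Rad,Iyer,Briet} control $1-F$ uniformly in $n$, through the interference of several copies
rather than through the uncertainty deficit.

Three results are established here for pure states with finite second moments.

\medskip\noindent
{\bf (I)} {\sl For every $n$ and every such state,
\begin{equation}
\delta\ge C_*\,(1-F),\qquad R\ge1+2C_*\,(1-F),\qquad C_*=\frac{4e}{4e-3\sqrt3}=1.915\ldots
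\label{I}
\end{equation}
Either inequality is an equality if and only if the state is a Gaussian unitary transform of the Fock vacuum or
of a one-quantum state.}

\medskip\noindent
{\bf (II)} {\sl If $\delta\le1/2$ then
\begin{equation}
\delta\ge3\,(1-F).
\label{II}
\end{equation}
Equality holds if and only if the state is a Gaussian unitary transform of
$\sqrt{1-\epsilon}\,|0\rangle+\sqrt\epsilon\,|\chi\rangle$, with $0\le\epsilon\le1/6$ and $|\chi\rangle$ a
normalised three-quantum state. Such a state has $\delta=3\epsilon$.}

\medskip\noindent
{\bf (III)} {\sl The infimum of $F$ over all $n$ and all states with $\delta\le d$ is positive if and only if
$d<3$. Its infimum over all $n$ and all states with $R\le R_0$ is positive if and only if $R_0<e^6$.}

\medskip
The classification in Ref.\cite{Gov} is the case $n=1$, $\delta=0$ of (I). The constant $C_*$ is
not a spectral gap. It is smaller than the local constant $3$, and it is reached at a finite distance from
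${\cal M}$.\footnote{For the Sobolev inequality too, the global stability constant is smaller than
the local one\cite{Konig}.} Nor can (I) follow from a single operator inequality, since for mixed states the
constant $1$ is the best possible (see Section~\ref{Sub44}). The comparison state has to be chosen according
to the coherences of $|\psi\rangle$.

Sections~\ref{Sect2} and~\ref{Sect3} express $\delta$ and $F$ in terms of a reference Fock algebra.
Sections~\ref{Sect4}, \ref{Sect5} and~\ref{Sect6} derive (I), (II) and (III) in turn, and the Conclusions
state what remains undetermined. Standard normal forms and two elementary estimates are collected in two
Appendices.

\section{The Uncertainty Deficit for the Heisenberg Algebra}
\label{Sect2}

Let $[Q_j,P_k]=i\hbar\,\delta_{jk}$ on $L^2(\mathbb R^n)$, and let $\ell_0$ be a scale with the dimension of
the $Q_j$. The reference Fock algebra, with vacuum $|0\rangle$, is
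\begin{equation}
a_j=\frac1{\sqrt2}\Big(\frac{Q_j}{\ell_0}+i\frac{\ell_0}{\hbar}P_j\Big),\qquad N=\sum_ja_j^\dagger a_j .
\end{equation}
Each degree of freedom will be called a mode. All vectors considered have $\langle\psi|N|\psi\rangle<\infty$,
and $\psi_k$ denotes the component of $\psi$ with $N=k$. The matrix $\sigma$ is the symmetrised covariance
matrix of the $2n$ observables $Q_j/\ell_0$ and $\ell_0P_j/\hbar$.

A unitary operator is Gaussian if it implements an inhomogeneous linear canonical transformation. It is
passive if it only mixes the $a_j$ among themselves, in which case it commutes with $N$. The $\delta_j$ are
invariant under Gaussian unitaries. As recalled in Appendix~A, one of these brings any normalised state to its
Williamson form, in which
\begin{equation}
\langle a_j\rangle=0,\qquad\langle a_j^\dagger a_j\rangle=\delta_j\ge0 ,
\label{Will}
\end{equation}
and moreover
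\begin{equation}
\delta(\psi)=\min_{U\ {\rm Gaussian}}\langle\psi|U^\dagger NU|\psi\rangle .
\label{minN}
\end{equation}
In particular $R\ge1$, which is Robertson's inequality, and $R=1$ exactly on the manifold ${\cal M}$ of the
states $U|0\rangle$. Both ${\cal M}$ and $F$ are invariant under Gaussian unitaries.

\section{The Saturating States and their Overlaps}
\label{Sect3}

Up to normalisation and phase, the states of ${\cal M}$ are
\begin{equation}
|b,\tau)=\exp\Big(\sum_jb_ja_j^\dagger+\frac12\sum_{j,k}\tau_{jk}a_j^\dagger a_k^\dagger\Big)|0\rangle ,
\end{equation}
where $b\in\mathbb C^n$ and $\tau$ is complex symmetric, of operator norm less than $1$. Let $K(b,\tau)$ be
the squared norm of this vector. For one mode and real $\tau$, the well known overlap of squeezed
states\cite{Gov} gives
\begin{equation}
K(b,\tau)=\frac1{\sqrt{1-\tau^2}}\exp\Big(\frac{({\rm Re}\,b)^2}{1-\tau}+\frac{({\rm Im}\,b)^2}{1+\tau}\Big).
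\label{K}
\end{equation}
In general a passive unitary makes $\tau$ diagonal with entries $t_j\in[0,1)$, and $K$ is a product of such
factors. With $\|\tau\|$ the Hilbert-Schmidt norm, it follows that
\begin{equation}
K(b,\tau)\ge e^{|b|^2/2}\prod_j(1-t_j^2)^{-1/2}\ge e^{(|b|^2+\|\tau\|^2)/2}.
\label{Klow}
\end{equation}
The Fock components of $|b,\tau)$ are polynomials in $(b,\tau)$. Hence the normalised states tend weakly to zero
as $|b|\to\infty$ or $\max_jt_j\to1$, and the maximum in (\ref{defF}) is attained. It is positive because
coherent states are complete.

We use (\ref{defF}) for unnormalised $\psi$ as well, so that
\begin{equation}
|(b,\tau|\psi\rangle|^2\le K(b,\tau)\,F(\psi).
\label{test}
\end{equation}
Products of squeezed states are squeezed states. Projecting some of the modes of $\psi$ on a normalised
coherent state therefore cannot increase $F$. Furthermore, projecting some modes of $|b,\tau)$ on the vacuum gives a
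vector of the same form and of no larger norm. Adjoining modes in their vacuum therefore leaves $F$ unchanged.

Any one-quantum state is passively equivalent to $|1,0,\ldots,0\rangle$. Its value of $F$ is thus the maximum of
$|b|^2/K$ for one mode. At fixed $t=|\tau|$ this maximum is $(1+t)\sqrt{1-t^2}/e$, which is largest for $t=1/2$.
One recovers the known value\cite{Filip,CMG}
\begin{equation}
f\equiv F(|1\rangle)=\frac{3\sqrt3}{4e},\qquad0.4778<f<0.4779 .
\label{f}
\end{equation}
It is reached for $b=\sqrt{3/2}$ and $\tau=-1/2$. The first Fock components of $|b,\tau)$ are $1$, $b$,
$(b^2+\tau)/\sqrt2$ and $b(b^2+3\tau)/\sqrt6$. The normalised optimal state
$|\gamma\rangle=\sum_k\gamma_k|k\rangle$ thus has real components, with
\begin{equation}
\gamma_0=\sqrt{2f/3},\qquad\gamma_1=\sqrt f,\qquad\gamma_2=\sqrt{f/3},\qquad\gamma_3=0 .
\label{gamma}
\end{equation}

\section{The Optimal Remainder Term}
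\label{Sect4}

\subsection{Reduction to a single degree of freedom}

Set $\kappa=1-f=1/C_*$ and $\omega_k=\kappa k-1$, and consider
\begin{equation}
J(\psi)=F(\psi)+\langle\psi|(\kappa N-1)|\psi\rangle=F(\psi)+\sum_{k\ge0}\omega_k\|\psi_k\|^2 .
\end{equation}
We shall show that $J\ge0$, with equality only for multiples of the vacuum and of one-quantum states. Only two
of the weights are negative, namely $\omega_0=-1$ and $\omega_1=-f$, since $\omega_2=1-2f>0$.

Passive unitaries preserve $J$, so we may assume that $\psi_1$ lies in the first mode. Write
$\psi=\phi\otimes|0,\ldots,0\rangle+\psi'$, where $\psi'$ has at least one quantum in the other modes. Then
$\psi'$ has no component with $N\le1$, and $F(\psi)\ge F(\phi)$. Consequently
\begin{equation}
J(\psi)\ge J(\phi)+\omega_2\|\psi'\|^2 ,
\end{equation}
and both the inequality and its cases of equality reduce to $n=1$.

Let then $\psi=\sum_kc_k|k\rangle$ be normalised. The displacement which sets $\langle a\rangle$ to zero lowers
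$J$ by $\kappa|\langle a\rangle|^2$, so it suffices to treat $\langle a\rangle=0$. Using an overall phase and a
rotation $e^{i\varphi N}$, we also take $x=c_0\ge0$ and $y=c_1\ge0$. Thus
\begin{equation}
J=F+\sum_{k\ge2}\omega_k|c_k|^2-x^2-fy^2 .
\end{equation}
If $y=0$, the bound $F\ge x^2$ gives $J\ge0$, with equality only for the vacuum. Two cases remain.

\subsection{States with a sizeable vacuum component}

Suppose that $0<y\le7x/2$. We compare $\psi$ with the vectors
\begin{equation}
\Big|b,-\frac9{10}b^2\Big)=\sum_k\alpha_kb^k|k\rangle,\qquad b>0,\quad v=b^2\le\frac12 .
\end{equation}
The $\alpha_k$ are real and independent of $b$, with $\alpha_0=\alpha_1=1$ and $\alpha_2^2=1/200$. The
squeezing is chosen to make $\alpha_2$ small, because $\omega_2$ is small. By (\ref{test}),
$x+by\le\sqrt{KF}+\sum_{k\ge2}|\alpha_kb^kc_k|$. The Cauchy-Schwarz inequality then gives
\begin{equation}
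(x+by)^2\le L(v)\Big(F+\sum_{k\ge2}\omega_k|c_k|^2\Big),\qquad
L(v)=1+v+\sum_{k\ge2}\Big(1+\frac1{\omega_k}\Big)\alpha_k^2v^k .
\label{L}
\end{equation}
Appendix~B shows that $L(1/2)<7/4$. Since $(L(v)-1-v)/v^2$ increases with $v$, we have $L(v)\le1+v+v^2$ for
$v\le1/2$. With $\xi=y/x$, therefore,
\begin{equation}
\frac J{x^2}\ge\frac{(1+b\xi)^2}{1+b^2+b^4}-1-f\xi^2 .
\label{Jx}
\end{equation}

For $\xi\le1/\sqrt2$ choose $b=\xi$. The right-hand side becomes
\begin{equation}
\xi^2\Big(\frac1{1+\xi^2+\xi^4}-f\Big)\ge\xi^2\Big(\frac47-f\Big)>0 .
\end{equation}
For $1/\sqrt2\le\xi\le7/2$ choose $b=1/\sqrt2$. The right-hand side of (\ref{Jx}) is then concave in $\xi$,
because $f>2/7$. Its values at the two end points are
\begin{equation}
\frac27-\frac f2>0,\qquad\frac{43}{14}+2\sqrt2-\frac{49}4f>5.89-5.86>0 .
\end{equation}
Hence $J>0$ whenever $0<y\le7x/2$.

\subsection{States with a small vacuum component}

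Suppose now that $y>7x/2$. The state $|1\rangle$ has a whole circle of nearest squeezed states,
$e^{-i\varphi N}|\gamma\rangle$. We average over that circle with the probability density
$(1+\cos\varphi)/2\pi$,
\begin{equation}
F\ge\int_0^{2\pi}\frac{d\varphi}{2\pi}(1+\cos\varphi)\Big|\sum_k\gamma_kc_ke^{ik\varphi}\Big|^2
=\sum_k\gamma_k^2|c_k|^2+\sum_k\gamma_k\gamma_{k+1}{\rm Re}(\bar c_kc_{k+1}).
\end{equation}
Since $\gamma_3=0$, the components with $k\ge4$ decouple. Their contribution is the same integral for the
series restricted to $k\ge4$, and so is non-negative. From (\ref{gamma}),
\begin{equation}
F\ge\frac{2f}3x^2+fy^2+\frac f3|c_2|^2+\mu\big(2xy+\sqrt2\,y\,{\rm Re}\,c_2\big),\qquad
\mu=\frac f{\sqrt6}<\frac15 .
\label{avg}
\end{equation}

The term in ${\rm Re}\,c_2$ may be negative, but it is controlled by the centring of the state. The real part of
$\langle a\rangle=0$ reads
\begin{equation}
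xy+\sqrt2\,y\,{\rm Re}\,c_2+X=0,\qquad X=\sum_{k\ge2}\sqrt{k+1}\,{\rm Re}(\bar c_kc_{k+1}).
\end{equation}
The last bracket in (\ref{avg}) thus equals $xy-X$. In addition,
\begin{equation}
|X|\le\frac12\sum_{k\ge2}\big(|c_k|^2+(k+1)|c_{k+1}|^2\big)=\frac12|c_2|^2+\frac12\sum_{k\ge3}(k+1)|c_k|^2 .
\end{equation}
Collecting terms,
\begin{equation}
J\ge x\Big[\mu y-\Big(1-\frac{2f}3\Big)x\Big]+\Big(\frac9{10}-\frac{5f}3\Big)|c_2|^2
+\sum_{k\ge3}\Big(\omega_k-\frac{k+1}{10}\Big)|c_k|^2 .
\end{equation}
By (\ref{f}), $7\mu/2>0.682>1-2f/3$, so the square bracket is strictly positive. The coefficient of $|c_2|^2$
exceeds $0.1$, and that of $|c_k|^2$ exceeds $0.42k-1.1>0$ for $k\ge3$. Hence $J\ge0$, and $J=0$ forces
$\psi=|1\rangle$.

\subsection{The improved relation and its saturating states}
\label{Sub44}

For a normalised state in Williamson form one has $J=F+\kappa\delta-1$. We have thus shown that
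$\delta\ge C_*(1-F)$, and that equality requires this form to be the vacuum or a one-quantum state. The bound on
$R$ follows from (\ref{defR}). Conversely the vacuum has $(\delta,R,F)=(0,1,1)$, while $|1,0,\ldots,0\rangle$
has $(\delta,R,F)=(1,3,f)$, and both give equalities. This establishes (I). For one degree of freedom it reads
\begin{equation}
(\Delta Q)^2(\Delta P)^2-\frac14\langle\{\bar Q,\bar P\}\rangle^2\ge
\frac{\hbar^2}4\Big[1+\frac{8e}{4e-3\sqrt3}\,(1-F)\Big]^2 .
\end{equation}

Purity is essential here. For $p\le1/2$ the state $\rho=(1-p)|0\rangle\langle0|+p|1\rangle\langle1|$ has
$\delta=p$ and $\max_g\langle g|\rho|g\rangle=1-p$, this being its largest eigenvalue.

The constant $C_*$ does extend to mixed states if ${\cal M}$ is replaced by the set of its mixtures, through the
argument of Ref.\cite{SKB}. Let $\rho=\sum_i\pi_i|\psi^i\rangle\langle\psi^i|$ be in Williamson form. Choose
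$g^i\in{\cal M}$ with $\langle g^i|\psi^i\rangle=\sqrt{F_i}$, where $F_i=F(\psi^i)$. Since $J(\psi^i)\ge0$, we have
$\bar F=\sum_i\pi_iF_i\ge1-\kappa\delta(\rho)$. With $q_i=\pi_iF_i/\bar F$, the purifications
$\sum_i\sqrt{\pi_i}\,|\psi^i\rangle|i\rangle$ and $\sum_i\sqrt{q_i}\,|g^i\rangle|i\rangle$ have squared overlap
$\bar F$. Every state $\rho$ therefore has (squared) Uhlmann fidelity at least $1-\delta(\rho)/C_*$ with some
mixture of squeezed states.

\section{The Exact Law near the Saturating Manifold}
\label{Sect5}

\subsection{Expansion about the nearest squeezed state}

Let $\psi$ be normalised, with $n$ arbitrary. We now use a Gaussian unitary to move a nearest squeezed state to the
vacuum.\footnote{Expansions about a nearest Gaussian state are also used in Refs.\cite{Gir,Rad}.} The function
$|(b,\tau|\psi\rangle|^2/K$ is then stationary at $(b,\tau)=(0,0)$, where $K$ has no linear term. Since
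$\psi_0\ne0$, this implies $\psi_1=\psi_2=0$. With $p_k=\|\psi_k\|$,
\begin{equation}
p_0^2=F,\qquad p_1=p_2=0,\qquad\epsilon\equiv1-F=\sum_{k\ge3}p_k^2 .
\end{equation}
It follows that $\langle N\rangle\ge3\epsilon$. However $\delta$ may be smaller than $\langle N\rangle$, because the
state need not be in Williamson form, and this loss has to be controlled.

By (\ref{minN}) and the Bloch-Messiah decomposition (Appendix~A), after a passive unitary one has
\begin{equation}
\delta=\sum_j\|B_j\psi\|^2,\qquad B_j=\cosh r_j\,a_j+\sinh r_j\,a_j^\dagger+\beta_j .
\label{B}
\end{equation}
Introduce the non-negative quantities $\beta$, $s$, $h$, $\theta_k$ and $w_k$ through
\begin{gather}
\beta^2=\sum_j|\beta_j|^2,\qquad s^2=\sum_j\sinh^2r_j,\qquad h=\beta^2+s^2,\\
\theta_k=\sum_j\sinh^2r_j\,\|a_j\psi_k\|^2\le ks^2p_k^2,\label{theta}\\
w_k^2=\sum_j\sinh^2r_j\,\|a_j^\dagger\psi_k\|^2=s^2p_k^2+\theta_k\le(k+1)s^2p_k^2 .
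\end{gather}

\subsection{A recursion in the number of quanta}

The $k$-quantum component of $B_j\psi$ is
\begin{equation}
(B_j\psi)_k=\cosh r_j\,a_j\psi_{k+1}+\beta_j\psi_k+\sinh r_j\,a_j^\dagger\psi_{k-1}.
\label{comp}
\end{equation}
Let $m_k^2=\sum_j\|(B_j\psi)_k\|^2$. Then
\begin{equation}
\delta=\sum_{k\ge0}m_k^2,\qquad m_0^2+m_1^2=Fh,\qquad m_2^2=3p_3^2+\theta_3 .
\label{low}
\end{equation}
The first term in (\ref{comp}), viewed as an $n$-tuple of vectors, has squared norm
$(k+1)p_{k+1}^2+\theta_{k+1}$. For $k\ge3$ we apply the triangle inequality, and then the Cauchy-Schwarz inequality with
$k+1=3+(k-2)$, to obtain
\begin{equation}
p_{k+1}^2+\frac{\theta_{k+1}}{k+1}\le\frac{(m_k+\beta p_k+w_{k-1})^2}{k+1}
\le\frac{m_k^2}3+\frac{(\beta p_k+w_{k-1})^2}{k-2}.
\end{equation}
Sum over $k\ge3$, add one third of the last identity in (\ref{low}), and use $w_2=0$. This gives
\begin{equation}
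\epsilon\le\frac{\delta-Fh}3+\sum_{k\ge3}\Big(\frac{\beta^2p_k^2}{k-2}+\frac{w_k^2}{k-1}-\frac{\theta_k}k\Big)
+\sum_{k\ge4}\frac{2\beta p_kw_{k-1}}{k-2}.
\label{sum}
\end{equation}
By (\ref{theta}),
\begin{equation}
\frac{w_k^2}{k-1}-\frac{\theta_k}k=\frac{s^2p_k^2}{k-1}+\frac{\theta_k}{k(k-1)}\le\frac{2s^2p_k^2}{k-1}.
\end{equation}
Moreover $1/(k-2)\le2/(k-1)$ for $k\ge3$, and $2\beta w_{k-1}\le h\sqrt k\,p_{k-1}$. The two sums in
(\ref{sum}) are thus together at most $hS$, where
\begin{equation}
S=\sum_{k\ge3}\frac{2p_k^2}{k-1}+\sum_{k\ge4}\frac{\sqrt k}{k-2}\,p_{k-1}p_k\le\lambda\epsilon,\qquad
\lambda=\frac{29}{20}.
\label{S}
\end{equation}
This last bound is verified in Appendix~B. We arrive at an inequality valid for every state,
\begin{equation}
\delta\ge3\epsilon+(F-3\lambda\epsilon)\,h .
\label{key}
\end{equation}

Suppose that $F\le3\lambda\epsilon$, so that $\epsilon>0$. By (\ref{low}) we have $h\le\delta/F$. Then (\ref{key}) gives
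$\delta\ge3\epsilon+\delta-3\lambda\epsilon\delta/F$, that is $\lambda\delta\ge F$. Combined with
$F\ge1-\kappa\delta$ from (I), this yields
\begin{equation}
\delta\ge\frac1{\lambda+\kappa}>\frac1{1.98}>\frac12 .
\end{equation}
Hence $\delta\le1/2$ implies $F>3\lambda\epsilon$, and (\ref{II}) follows from (\ref{key}).

Equality in (\ref{II}) requires $h=0$. In that case (\ref{B}) reads $\delta=\sum_kkp_k^2$, so that $p_k=0$ for
$k\ge4$. The state is then of the form given in (II), with $\epsilon=\delta/3\le1/6$.

\subsection{The extremal states}

Conversely let $\psi=\sqrt{1-\epsilon}\,|0\rangle+\sqrt\epsilon\,|\chi\rangle$, with $\chi$ any normalised
three-quantum state and $\epsilon\le1/6$. We must check that no squeezed state is nearer to $\psi$ than the vacuum.

Let $G_k$ be the $k$-quantum component of $|b,\tau)$, let $g_k=\|G_k\|$, and put
$A^\dagger=\sum_jb_ja_j^\dagger$. Expanding the exponential gives $g_1=|b|$ and
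\begin{equation}
G_3=A^\dagger G_2-\frac13(A^\dagger)^3|0\rangle,\qquad{\rm hence}\qquad
g_3\le\sqrt3\,g_1g_2+\sqrt{\frac23}\,g_1^3 .
\end{equation}
We claim that
\begin{equation}
\frac2{\sqrt5}\,g_3\le g_1^2+g_2^2+\frac45\,g_3^2 .
\label{claim}
\end{equation}
If $g_1\ge1/2$, this follows from $2g_3/\sqrt5\le1/4+4g_3^2/5$. If $g_1\le1/2$, then
\begin{equation}
g_3\le\sqrt3\,g_1g_2+\frac{g_1^2}{\sqrt6}\le\frac{\sqrt5}2(g_1^2+g_2^2),
\end{equation}
because $\frac{\sqrt5}2\big(\frac{\sqrt5}2-\frac1{\sqrt6}\big)>\frac34$. This proves (\ref{claim}).

Since $\epsilon/(1-\epsilon)\le1/5$, we obtain
\begin{equation}
\frac{|(b,\tau|\psi\rangle|^2}{1-\epsilon}\le\Big(1+\frac{g_3}{\sqrt5}\Big)^2\le1+g_1^2+g_2^2+g_3^2\le K(b,\tau).
\end{equation}
Thus $F=1-\epsilon$. By (\ref{minN}), $\delta\le\langle N\rangle=3\epsilon\le1/2$, and (\ref{II}) then forces
$\delta=3\epsilon$. This completes the derivation of (II). For every $n$, and at every value of $\delta$ in
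$[0,1/2]$, the bound (\ref{II}) is attained.

\section{Large Deficits and the Loss of Overlap}
\label{Sect6}

\subsection{The threshold for the deficit}

For $g\in{\cal M}$, averaging over the states $e^{i\varphi N}g$ gives
\begin{equation}
F(\psi)\ge\sum_k|\langle g|\psi_k\rangle|^2 .
\label{diag}
\end{equation}
Write again $p_k=\|\psi_k\|$, now for an arbitrary vector. Taking for $g$ the state $|\gamma\rangle$ in the mode
of $\psi_1$, with the other modes in their vacuum, gives $F\ge fp_1^2$.

Next, a passive unitary brings $\psi_2$ to the form $p_2\sum_je_j|2_j\rangle$, with $e_j\ge0$ and
$\sum_je_j^2=1$. Here $|k_j\rangle$ has $k$ quanta in mode $j$ and none elsewhere. Choose $b=0$ and
$\tau=\sqrt{2/3}\,{\rm diag}(e_j)$. Then $K^{-2}=\prod_j(1-2e_j^2/3)\ge1/3$, and (\ref{diag}) gives
$F\ge(p_0^2+p_2^2/3)/\sqrt3$. Since $3\sqrt3+2/f<10$, the two bounds combine into
\begin{equation}
10\,F(\psi)\ge3p_0^2+2p_1^2+p_2^2=\langle\psi|(3-N)_+|\psi\rangle ,
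\label{ten}
\end{equation}
where $(\cdot)_+$ denotes the positive part. In Williamson form this implies $F\ge(3-\delta)/10$ for every $n$.

No such bound survives at $\delta=3$. The states
\begin{equation}
|\chi^{(n)}\rangle=\frac1{\sqrt n}\sum_{j=1}^n|3_j\rangle
\end{equation}
have $\langle a_j\rangle=\langle a_ja_k\rangle=0$ and $\langle a_j^\dagger a_k\rangle=3\delta_{jk}/n$. Hence
\begin{equation}
\delta=3,\qquad R=\Big(1+\frac6n\Big)^n<e^6 .
\label{chiR}
\end{equation}
Their overlap with $|b,\tau)$ has modulus $|\sum_j(b_j^3+3b_j\tau_{jj})|/\sqrt{6n}$. By (\ref{Klow}),
\begin{equation}
F(\chi^{(n)})\le\frac1{6n}\sup_{b,\tau}\big(|b|^3+3|b|\,\|\tau\|\big)^2e^{-(|b|^2+\|\tau\|^2)/2}
\le\frac1{6n}\Big[\Big(\frac6e\Big)^{3/2}+\frac6e\Big]^2<\frac6n .
\label{chiF}
\end{equation}
This proves the first statement in (III).

\subsection{The threshold for the Robertson determinant}

By (\ref{chiR}) and (\ref{chiF}), the infimum of $F$ vanishes if $R_0\ge e^6$. Let then $R\le R_0<e^6$. The deficit
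may now be much larger than $3$, but only on account of a bounded number of modes.

Since $\eta/\ln(1+2\eta)\to1/2$ as $\eta\to0$, we may fix $\eta>0$, depending only on $R_0$, such that
\begin{equation}
d_0\equiv\frac{\eta\ln R_0}{\ln(1+2\eta)}<3 .
\end{equation}
Take $\psi$ in Williamson form. By (\ref{defR}), the number $m$ of modes with $\delta_j>\eta$ is at most $d_0/\eta$.
For each other mode, concavity of the logarithm gives $\delta_j\le\eta\ln(1+2\delta_j)/\ln(1+2\eta)$. The
number operator $N'$ of these other modes therefore obeys $\langle N'\rangle\le d_0$. If $m=0$, the bound
(\ref{ten}) already gives $F\ge(3-d_0)/10$.

If $m\ge1$, project the $m$ modes on the normalised coherent state $|u\rangle$, $u\in\mathbb C^m$, and call
the result $\psi_u$. Put $W=(3-N')_+$, so that $0\le W\le3$. By (\ref{ten}),\footnote{If no mode remains,
$\psi_u$ is a number, $N'=0$, and the bound is immediate.}
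\begin{equation}
\langle\psi_u|W|\psi_u\rangle\le10\,F(\psi_u)\le10\,F(\psi).
\end{equation}
The overcompleteness relation for coherent states gives
\begin{equation}
\int\frac{d^{2m}u}{\pi^m}\,\langle\psi_u|W|\psi_u\rangle\ge3-d_0,\qquad
\int\frac{d^{2m}u}{\pi^m}\,|u|^2\|\psi_u\|^2\le m+\delta\le m+R_0 .
\end{equation}
With $T=6(m+R_0)/(3-d_0)$, the region $|u|^2>T$ contributes at most $(3-d_0)/2$ to the first integral. Its
complement has measure $T^m/m!$, whence
\begin{equation}
F(\psi)\ge\frac{(3-d_0)\,m!}{20\,T^m}.
\end{equation}
Since $m\le d_0/\eta$, this is bounded below by a positive number which depends only on $R_0$. The derivation of
(III) is complete. As $R^2=4^n\det\sigma$, the threshold lies at $e^{12}$ times the minimal determinant.

\section{Conclusions}

The identification of the saturating states of the SR-UR with the squeezed states is the limiting case of a sharp
inequality, whose constant and extremal states are explicit for any number of degrees of freedom. Let $\Phi(d)$ be
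the infimum of $F$ over all $n$ and all pure states with $\delta\le d$. We have found
\begin{equation}
\Phi(d)=1-\frac d3\quad\Big(0\le d\le\frac12\Big),\qquad\Phi(1)=\frac{3\sqrt3}{4e},\qquad\Phi(d)=0\quad(d\ge3).
\end{equation}
The first two values are attained already for one degree of freedom.

The function $\Phi$ has not been determined on the two remaining intervals. On $(1/2,1)$ it is bounded below by
$1-d/C_*$. On $(1,3)$ one has
\begin{equation}
\frac{3-d}{10}\le\Phi(d)\le\frac f2\,(3-d).
\end{equation}
The upper bound follows from the states
$\sqrt{1-p}\,|1\rangle\otimes|0\rangle+\sqrt p\,|0\rangle\otimes|\chi^{(n)}\rangle$ with $1+2p=d$, for which
$\delta\le d$ and $\sqrt F\le\sqrt{(1-p)f}+\sqrt{6/n}$. We do not know whether it is exact. The corresponding
questions for the affine and supersymmetric observables mentioned in Ref.\cite{Gov} are not addressed here.

\section*{Appendices}

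\subsection*{Appendix A: Normal forms}

Three standard results are used in the text (see, for instance, Refs.\cite{Ser,HJ}). Takagi's theorem states that
a complex symmetric matrix equals $VDV^T$, with $V$ unitary and $D$ diagonal and non-negative. It provides the passive
unitaries which diagonalise $\tau$ and $\psi_2$.

The Bloch-Messiah decomposition states that a Gaussian unitary is, up to a phase, $U=V_1U_0V_2$, where $V_1$
and $V_2$ are passive and
\begin{equation}
U_0^\dagger a_jU_0=\cosh r_j\,a_j+\sinh r_j\,a_j^\dagger+\beta_j,\qquad r_j\ge0,\quad\beta_j\in\mathbb C .
\end{equation}
As $V_1$ commutes with $N$, replacing $\psi$ by $V_2\psi$ gives (\ref{B}).

Williamson's theorem states that the positive definite matrix $\sigma$ equals $MDM^T$, with $M$ symplectic and
$D$ diagonal, with the same entry $\nu_j=\frac12+\delta_j$ for both members of the $j$-th conjugate pair. The $\nu_j$ are unique up to their
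order. Undoing $M$ and removing the mean values gives (\ref{Will}). Two conjugate columns of $M$ have symplectic
product $1$, so their squared lengths add up to at least $2$. Hence ${\rm tr}\,\sigma\ge2\sum_j\nu_j$, and
\begin{equation}
\langle N\rangle\ge\frac12({\rm tr}\,\sigma-n)\ge\delta .
\end{equation}
This applies to every Gaussian transform of the state, and so proves (\ref{minN}).

\subsection*{Appendix B: Two elementary estimates}

The first estimate concerns $L(1/2)$ in (\ref{L}). For $b^2=1/2$ and $\tau=-9/20$, Eq.(\ref{K}) gives
\begin{equation}
\sum_k\alpha_k^22^{-k}=\frac{20\,e^{10/29}}{\sqrt{319}}<\frac{20\times1.41175}{17.8605}<1.5809 .
\end{equation}
The terms with $k\le2$ add up to $3/2+1/800$, so the others add up to less than $0.07965$. By (\ref{f}),
$\omega_2>0.0442$, and $\omega_k>0.5663$ for $k\ge3$. Thus $1+1/\omega_2<23.63$ and $1+1/\omega_k<2.766$, whence
\begin{equation}
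L(1/2)<\frac32+\frac{23.63}{800}+2.766\times0.07965<1.7499<\frac74 .
\end{equation}

The second estimate is (\ref{S}). For its cross terms we use
\begin{equation}
p_3p_4\le\frac9{20}p_3^2+\frac59p_4^2,\qquad\frac{\sqrt5}3p_4p_5\le\frac29p_4^2+\frac58p_5^2,
\end{equation}
and, for $k\ge6$,
\begin{equation}
\frac{\sqrt k}{k-2}\,p_{k-1}p_k\le\frac{\sqrt6}8\,(p_{k-1}^2+p_k^2).
\end{equation}
The resulting coefficients of $p_3^2$, $p_4^2$, $p_5^2$ and $p_k^2$ with $k\ge6$ are at most
\begin{equation}
\frac{29}{20},\qquad\frac{13}9,\qquad\frac{9+\sqrt6}8,\qquad\frac25+\frac{\sqrt6}4,
\end{equation}
respectively. None of these exceeds $29/20$.

\end{document}
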